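# Quasi-Monte Carlo methods for the energy of Helmholtz waves in random media, with error and cost independent of the wavenumber

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uncertainty quantification (UQ) for Helmholtz scattering in two and three dimensions, when both coefficients depend on infinitely many random parameters. Existing quasi-Monte Carlo (QMC) error bounds are uniform in the wavenumber $k$ only if the random fluctuations are of size $O(1/k)$. We remove this restriction for the quantities that measure wave energy: local intensities, fluxes, field correlations, and cross sections over an aperture away from the forward direction. For nontrapping media of Gevrey class, we bound all parametric derivatives of these quantities independently of $k$, with Gevrey growth in the order. The bounds hold for the exact solution, and caustics are allowed. Consequently a single $N$-point QMC rule has error $O(N^{-1/p})$, uniformly in the dimension and in $k$, where $p$ is the summability exponent of the fluctuations. For plane-wave incidence we also show that high-frequency problems need never be solved. By extrapolation in $1/k$, the expected value at any wavenumber is obtained to accuracy $\varepsilon$ from $O(\varepsilon^{-p}\log(1/\varepsilon))$ Galerkin systems of size polylogarithmic in $1/\varepsilon$. The total cost is therefore independent of $k$.

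**MSC2020 Subject Classification:** 35J05, 35R60, 65D32, 65N35, 81Q20

## 1 Introduction

### 1.1 Informal statement of the scattering problem and the UQ algorithm

Let $d\in\{2,3\}$ and $k\ge1$. An incident wave $u^I$, with $(\Delta+k^2)u^I=0$, meets a bounded heterogeneity. The total field $u=u^I+u^S$ satisfies
$$\nabla\cdot(A\nabla u)+k^2nu=0\quad\text{in }\mathbb R^d,\tag{1.1}$$
$$\partial_ru^S-\mathrm iku^S=o\big(r^{-(d-1)/2}\big)\quad\text{as }r=|x|\to\infty.\tag{1.2}$$
Here $A=I$ and $n=1$ outside the ball $B_{R_0}$ of radius $R_0$ about the origin.

**Random coefficients and the UQ problem.** The coefficients have the affine expansions
$$A(x,y)=A_0(x)+\sum_{j\ge1}y_j\Psi_j(x),\qquad n(x,y)=n_0(x)+\sum_{j\ge1}y_j\psi_j(x),\tag{1.3}$$
with $y$ uniformly distributed on $U=[-\frac12,\frac12]^{\mathbb N}$. The fluctuations $\Psi_j,\psi_j$ do not depend on $k$. We want to compute $\mathbb E[J_k]$, where $J_k(y)$ is an *energy functional* (Definition 2.4). The main examples are the local intensity and the scattering cross section over an aperture,
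$$J_k=\int_{\mathbb R^d}w\,|u|^2\qquad\text{and}\qquad J_k=\int_{\mathbb S^{d-1}}w\,|u^S_\infty|^2,$$
where $w$ is a smooth window and $u^S_\infty$ is the far-field pattern.

We assume that every realisation is nontrapping and of Gevrey class $\sigma>1$. The Gevrey norms of the fluctuations are bounded by a sequence $(b_j)\in\ell^p$ with $p<1/(2\sigma)$; see Assumption 2.5.

**The algorithm.** We truncate (1.3) after $s$ terms and apply an $N$-point interlaced polynomial lattice rule $Q_{s,N}$. Each sample is computed as follows. For an integer $M\ge1$ put
$$k_*=M^{2\sigma},\qquad k_i=\frac{k_*}{1-i/(2M)}\in[k_*,2k_*]\quad(0\le i\le M),\qquad \ell=\lceil M^{5\sigma}\rceil .\tag{1.4}$$
Let $J_{k,\ell}$ be the functional evaluated at the Galerkin approximation of $u$ by polynomials of degree $\ell$ on a fixed ball. Let $L_i$ be the Lagrange polynomials for the nodes $1/k_i$. We replace $J_k$ by
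$$J_k^{(M)}:=\begin{cases}J_{k,\ell}&\text{if }k\le k_*,\\ \sum_{i=0}^M L_i(1/k)\,J_{k_i,\ell}&\text{if }k>k_*.\end{cases}\tag{1.5}$$
No wavenumber above $2k_*$ is ever used, and no rays or phases are computed.

### 1.2 The main results of the paper

For plane-wave incidence, Theorem 8.3 gives the overall estimate
$$\sup_{k\ge1}\Big|\,\mathbb E[J_k]-Q_{s,N}\big(J_k^{(M)}\big)\Big|\ \le\ C\big(s^{-2/p+1}+N^{-1/p}+e^{-M}\big)\tag{1.6}$$
for all $M\ge M_0$, with $C$ and $M_0$ independent of $s$, $N$ and $M$. It rests on four results. The first three hold for arbitrary incident fields.

**Parametric regularity.** The central estimate (Theorem 5.1 and Corollary 5.2) is
$$|\partial_y^\nu J_k(y)|\ \le\ C^{|\nu|+1}\,(|\nu|!)^{2\sigma}\,b^\nu\qquad\text{for all }k\ge1,\ y\in U\text{ and all }\nu.\tag{1.7}$$
The nontrapping condition cannot be weakened: for any trapping medium with $n>0$, even the bound with $\nu=0$ fails for suitable incident fields (Proposition 5.3).

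**Dimension truncation.** The error is $O(s^{-2/p+1})$, uniformly in $k$ (Theorem 6.1).

**QMC error.** Randomly shifted lattice rules attain the rate $N^{-1+\delta}$, and interlaced polynomial lattice rules attain $N^{-1/p}$ (Theorem 7.1). Neither the rules nor the constants depend on $k$.

**Extrapolation and Galerkin error.** We have $|J_k-J_k^{(M)}|\le Ce^{-M}$ for all $k\ge 1$ and $y\in U$ (§8). Accuracy $\varepsilon$ thus requires $O(\varepsilon^{-p}\log(1/\varepsilon))$ linear systems with $O(\log^{5\sigma d}(1/\varepsilon))$ unknowns each, however large $k$ is.

### 1.3 Discussion of the main results in the context of the literature

- Our starting point is the work of Graham, Kuo, Nuyens, Sloan and Spence [10] on linear functionals of $u$. For fluctuations of amplitude $\epsilon$, each parametric derivative there costs a factor proportional to $k\epsilon$. The QMC constant is uniform when $k\epsilon$ is bounded. Otherwise, for fixed $s$, it grows like $(k\epsilon)^s$ for lattice rules. Each sample also needs at least of order $k^d$ unknowns.

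- The restriction to fluctuations of size $O(1/k)$ also appears in [5, 8] and, for random shapes, in [12]. Spence and Wunsch [21] show that the radius $O(1/k)$ of parametric holomorphy of the solution cannot be improved in general. The $k$-robust method of [22] is confined to one space dimension.

- The idea that local quadratic quantities should be smooth in the parameters, uniformly in the frequency, is due to Malenová, Motamed, Runborg and Tempone [16], for the time-dependent wave equation. Such bounds are proved in [17, 18] for Gaussian beam approximations, with finitely many parameters. Estimate (1.7) establishes this principle for the exact time-harmonic scattering solution. It also controls the growth in $\nu$, which is what dimension-independent convergence requires.

- We use several known ideas. Fourier-weighted norms for the Moyal bracket appear in [1, 9]. Analytic and Gevrey versions of Egorov's theorem appear in [2, 15], and regularity estimates uniform in the semiclassical parameter in [6]. Following rays back to the incoming region is standard in proofs of nontrapping estimates; see, e.g., [7]. QMC for Gevrey integrands is studied in, e.g., [3]. We prove the form of Egorov's theorem that we need, which is jointly Gevrey in phase space, in the coefficients and in $1/k$.

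To our knowledge, (1.6) is the first error bound for Helmholtz UQ with $d\ge2$ that improves on the Monte Carlo rate uniformly in $k$ and $s$ for fluctuations of fixed size.

### 1.4 The difficulty caused by oscillation, and the scope of the results

A change of order one in $y$ changes the phase of $u$ by order $k$. Differentiating $J_k$ therefore produces terms of size $k^{|\nu|}$, which must cancel. We obtain the cancellation by transporting the window $w$ backwards in phase space, until it lies in a region where $u$ agrees with $u^I$. The medium then enters only through the transported window, which does not oscillate.

Our hypotheses do not contain those of [10]. We allow every nontrapping medium, whereas [10] imposes pointwise sufficient conditions. On the other hand, we need Gevrey coefficients, and we do not treat impenetrable obstacles or interfaces. We make no claim about linear functionals. The constants depend on the escape time of the rays and may be large. The paper is theoretical and contains no numerical experiments.

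## 2 The scattering problem

We write $\hbar=1/k\in(0,1]$, $D=-\mathrm i\nabla$ and $\langle x\rangle=1+|x|$. The norm and inner product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\|v\|^2_{H^j_\hbar}=\sum_{|\gamma|\le j}\|(\hbar D)^\gamma v\|^2$. Constants $C,c>0$ may change from line to line and never depend on $k$.

**Notation 2.1 (Gevrey functions).** Fix $\sigma>1$ and put
$$\|g\|_\Lambda=\sup_\gamma\Lambda^{-|\gamma|}(|\gamma|!)^{-\sigma}\|\partial^\gamma g\|_{L^\infty}.$$
Let $G^\sigma_c$ be the set of compactly supported $g$ with $\|g\|_\Lambda<\infty$ for some $\Lambda$. This class contains cutoffs and partitions of unity. It is closed under products, derivatives, and division by nonvanishing Gevrey functions. Its elements satisfy
$$|\hat g(\eta)|\le C\exp(-c|\eta|^{1/\sigma}).\tag{2.1}$$
These standard facts [20] hold uniformly when the supports, the norms and the lower bounds on denominators are uniform.

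We set $\kappa=1/(2\sigma-1)<1/\sigma$ and write $\mathcal E$ for any quantity of modulus at most $C\exp(-ck^\kappa)$. Powers of $k$ can be absorbed into $\mathcal E$.

### 2.1 The deterministic problem

Fix $R_0,\Lambda>0$. Let $X$ be the Banach space of pairs $(\Psi,\psi)$, with $\Psi$ a real symmetric matrix function and $\psi$ a real function, whose entries are supported in $\overline{B_{R_0}}$ and have finite norm $\|\cdot\|_\Lambda$. The norm of $X$ is the largest of these norms.

**Definition 2.2 (Nontrapping media).** A *medium* is a pair $\mathcal M=(A,n)\in(I,1)+X$ with $A$ everywhere positive definite. Let $\Phi_t$ be the Hamiltonian flow of
$$H(x,\xi)=A(x)\xi\cdot\xi-n(x).$$
The *rays* are the trajectories in $\{H=0\}$. The medium is *nontrapping* if $|x(t)|\to\infty$ as $t\to-\infty$ along every ray.

The pointwise conditions used in [10, 11] imply this. Indeed, they bound
$$\frac{\mathrm d}{\mathrm dt}(x\cdot\xi)=(A-x\cdot\nabla A)\xi\cdot\xi+n+x\cdot\nabla n$$
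below by a positive constant.

Put $P=-\hbar^2\nabla\cdot A\nabla-n$ and $P_0=-\hbar^2\Delta-1$.

**Definition 2.3 (The scattering problem).** An *incident field* is a solution of $P_0u^I=0$ in $\mathbb R^d$ with
$$\int\langle x\rangle^{-2d}|u^I|^2\le\int\langle x\rangle^{-2d}.$$
It may depend on $k$ in any way, but not on the medium. Given $u^I$, and $f\in L^2$ supported in $\overline{B_{R_0}}$, we seek $u=u^I+u^S\in H^2_{\rm loc}$ such that $Pu=f$ and (1.2) holds.

Plane waves $e^{\mathrm ik\boldsymbol\alpha\cdot x}$ with $|\boldsymbol\alpha|=1$ are incident fields. The source $f$ is auxiliary, and is zero unless we say otherwise. The solution exists and is unique by Rellich's lemma, unique continuation and Fredholm theory. The function
$$g:=P_0u^S=P_0u=f+(P_0-P)u$$
is supported in $\overline{B_{R_0}}$, and $u^S=(P_0-\mathrm i0)^{-1}g$.

We use three classical estimates. For any $g\in L^2$ supported in $B_\rho$,
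$$\|(P_0-\mathrm i0)^{-1}g\|_{L^2(B_\rho)}\le Ck\|g\|,\qquad\|(P_0-\mathrm i0)^{-1}g\|_{L^\infty(\mathbb R^d)}\le Ck^2\|g\|.\tag{2.2}$$
The first is the free resolvent bound (see, e.g., [11]), and the second follows from the fundamental solution. Interior elliptic regularity gives
$$\|u\|_{H^2_\hbar(B_\rho)}\le C\big(\|u\|_{L^2(B_{\rho'})}+\|f\|\big)\qquad(\rho<\rho').\tag{2.3}$$

### 2.2 The quantities of interest

The far-field pattern is defined by $u^S(r\hat x)=r^{-(d-1)/2}e^{\mathrm ikr}(u^S_\infty(\hat x)+o(1))$ as $r\to\infty$.

**Definition 2.4 (Energy functionals).** Let $w\in G^\sigma_c(\mathbb R^d)$ be real. An *energy functional* is a quantity of one of the following two types.

(N) For any incident field, a fixed $x_0\in\mathbb R^d$, and $|\gamma|,|\gamma'|\le1$,
$$J_k=\int w(x)\,\big((\hbar D)^\gamma u\big)(x+\hbar x_0)\,\overline{(\hbar D)^{\gamma'}u(x)}\,\mathrm dx .$$

(F) For $u^I=e^{\mathrm ik\boldsymbol\alpha\cdot x}$, and $w$ supported in $B_2$ and vanishing near $\boldsymbol\alpha$,
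$$J_k=\int_{\mathbb S^{d-1}}w\,|u^S_\infty|^2 .$$

Linear combinations of type (N) give intensities, energy densities, fluxes, and field correlations on the scale of the wavelength.

Fix $R_1\ge R_0+2$, in case (N) so large that $\operatorname{supp}w\subset B_{R_1-|x_0|}$. Fix a real $\chi_1\in G^\sigma_c(B_{R_1})$ equal to $1$ on $B_{R_0+1}$. The asymptotics of the fundamental solution, followed by integration by parts, give
$$u^S_\infty(\hat x)=c_{d,k}\,k^2\!\int e^{-\mathrm ik\hat x\cdot x}g\,\mathrm dx=-c_{d,k}\!\int u\,(\Delta+k^2)\big(\chi_1e^{-\mathrm ik\hat x\cdot x}\big)\mathrm dx,\qquad|c_{d,k}|^2=\frac{k^{d-3}}{4(2\pi)^{d-1}}.\tag{2.4}$$
In both cases, therefore, $J_k$ is the value at $u$ of a quadratic form on $H^1_\hbar(B_{R_1})$. This form is independent of the medium and has norm at most $Ck^2$.

### 2.3 The random problem

**Assumption 2.5 (Random coefficients).**

- We have $\|(\Psi_j,\psi_j)\|_X\le b_j$, where $(b_j)$ is positive and nonincreasing, and $\sum_jb_j^p<\infty$ for some $p\in(0,1/(2\sigma))$.
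- For every $y\in U$, the pair $\mathcal M(y)$ given by (1.3) is a nontrapping medium.

Since $\sum_jb_j<\infty$, the set $\mathcal M(U)$ is compact for the norm of $X$.

**Example 2.6.** Finite expansions satisfy the first condition for every $p$. So do $\Psi_j=0$ and
$$\psi_j=\epsilon\, e^{-j}\sin(j\pi x_1)\sin(j\pi x_2)\varphi(x),\qquad\varphi\in G^\sigma_c(B_{R_0}),$$
because $\|\psi_j\|_\Lambda\le C\exp(-j+Cj^{1/\sigma})$ for suitable $\Lambda$. With $A_0=I$ and $n_0=1$, the second condition holds for $\epsilon$ below a threshold that does not involve $k$.

## 3 A symbol calculus that is smooth in $1/k$

Write $z=(x,\xi)\in\mathbb R^{2d}$ and $\zeta=(\zeta_1,\zeta_2)$, and let $\omega(\eta,\zeta)=\eta_2\cdot\zeta_1-\eta_1\cdot\zeta_2$. We consider symbols and their Weyl quantisations [23, Chapter 4] in the form
$$a(\hbar;z)=\int e^{\mathrm i\zeta\cdot z}\,\hat a(\hbar;\mathrm d\zeta),\qquad\operatorname{Op}(a)=\int e^{\mathrm i(\zeta_1\cdot x+\hbar\zeta_2\cdot D)}\,\hat a(\hbar;\mathrm d\zeta),$$
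where $\hat a(\hbar;\cdot)$ is a complex measure. The exponentials are unitary, so $\|\operatorname{Op}(a)\|\le\int|\hat a|$. A symbol $a(x)$ gives a multiplication operator, and $a(\xi)$ gives $a(\hbar D)$. Moreover $\operatorname{Op}(a)^*=\operatorname{Op}(\bar a)$ and $\operatorname{Op}(a)\operatorname{Op}(b)=\operatorname{Op}(a\#b)$, where
$$(a\#b)(\hbar;z)=\iint e^{\mathrm i(\eta+\zeta)\cdot z}\,e^{\mathrm i\hbar\omega(\eta,\zeta)/2}\,\hat a(\hbar;\mathrm d\eta)\,\hat b(\hbar;\mathrm d\zeta).\tag{3.1}$$

**Definition 3.1 (The class $\mathcal S$).** Suppose that $\hbar\mapsto\hat a$ is $C^\infty$ on $[0,1]$ in each of the norms $\int\langle\zeta\rangle^l|\hat a|$. Put
$$E_L(a)=\max_{2m+l=L}\ \sup_{0\le\hbar\le1}\int\langle\zeta\rangle^l|\partial_\hbar^m\hat a|,\qquad [a]_\tau=\sum_{L\ge0}\frac{\tau^LE_L(a)}{(L!)^\sigma}.$$
We write $a\in\mathcal S$ if $[a]_\tau<\infty$ for some $\tau>0$. A subset of $\mathcal S$ is *bounded* if it is bounded in one of these norms.

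Let $a^{[m]}=\partial_\hbar^ma|_{\hbar=0}/m!$. We say that $a$ *vanishes to order $m$* on an open set if $a^{[j]}=0$ there for all $j<m$. The *essential support* $\operatorname{ES}(a)$ is the closure of $\bigcup_m\operatorname{supp}a^{[m]}$.

The numbers $E_L(a)$ are nondecreasing in $L$. The class $\mathcal S$ contains the polynomials in $\hbar$. By (2.1), it also contains the $G^\sigma_c$ functions of $z$, of $x$ alone, and of $\xi$ alone.

**Lemma 3.2 (Properties of $\mathcal S$).**

(i) Both $[a\#b]_\tau$ and $[ab]_\tau$ are at most $[a]_\tau[b]_\tau$.

(ii) We have $(a\#b)^{[0]}=a^{[0]}b^{[0]}$, and orders of vanishing add under both products. In particular $\operatorname{ES}(a\#b)\subset\operatorname{ES}(a)\cap\operatorname{ES}(b)$.

(iii) If $a$ vanishes to order $m$ everywhere, then $\|\operatorname{Op}(a)\|\le[a]_\tau(C_\tau\hbar m^{1/\kappa})^m$. If $\operatorname{ES}(a)=\emptyset$, then $\|\operatorname{Op}(a)\|\le\mathcal E$, uniformly on bounded sets.

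*Proof.* (i) Let $2m+l=L$. Apply $\partial_\hbar^m$ in (3.1), with $m_1$ derivatives falling on $\hat a$, $j$ on the exponential, and $m_2$ on $\hat b$. Use $|\omega(\eta,\zeta)|\le|\eta||\zeta|$ and
$$\langle\eta+\zeta\rangle^l\le\sum_i\binom li\langle\eta\rangle^i\langle\zeta\rangle^{l-i}.$$
Each resulting term is at most
$$\frac{m!}{m_1!\,j!\,m_2!}\binom li\,E_I(a)\,E_{L-I}(b),\qquad I=2m_1+j+i.$$
For fixed $I$, the numerical factors sum to the coefficient of $t^I$ in $(t^2+t+1)^m(1+t)^l$. This is at most the coefficient $\binom LI$ of $t^I$ in $(1+t)^{L}$. Hence
$$E_L(a\#b)\le\sum_I\binom LIE_I(a)E_{L-I}(b),$$
which gives (i) because $\sigma\ge1$. The pointwise product is the case $\omega=0$.

(ii) By (3.1), $(a\#b)^{[m]}$ is a finite sum of products of derivatives of $a^{[m_1]}$ and $b^{[m_2]}$ with $m_1+m_2\le m$. This is the usual Moyal series.

(iii) Taylor's formula gives $\int|\hat a|\le\hbar^mE_{2m}(a)/m!$. Since $(2m)!\le4^m(m!)^2$, the first claim follows. For the second, take $m=\lfloor(eC_\tau\hbar)^{-\kappa}\rfloor$. $\square$

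**Theorem 3.3 (Egorov's theorem, jointly in $\hbar$ and a parameter).** Let $q,q'$ be real and lie in a bounded subset of $\mathcal S$, and put $q_\theta=q+\theta q'$ for $|\theta|\le1$. Let $a\in\mathcal S$, with every $a(\hbar;\cdot)$ supported in one compact set $V$, and let $T>0$. For $\hbar>0$ define $a_t$ by
$$\partial_ta_t=\mathcal La_t:=\frac{\mathrm i}\hbar\big(q_\theta\#a_t-a_t\#q_\theta\big),\qquad a_0=a.\tag{3.2}$$
Then, for $0\le t\le T$, the symbol $a_t$ extends to an element of $\mathcal S$, and
$$E_L(\partial_\theta^ra_t)\le C^{L+r+1}\big((L+r)!\big)^\sigma\qquad\text{for all }L,r\ge0.\tag{3.3}$$
The constant depends only on $a$, $V$, $T$ and the bounded set. Moreover $\operatorname{ES}(a_t)$ is contained in the image of $V$ under the Hamiltonian flow of $q_\theta^{[0]}$ at time $-t$.

*Proof.* By (3.1),
$$\widehat{\mathcal Lb}(\zeta)=\int S(\eta,\zeta-\eta)\,\hat b(\zeta-\eta)\,\hat q_\theta(\mathrm d\eta),\qquad S=-\frac2\hbar\sin\frac{\hbar\omega}2=-\omega\int_0^1\cos\frac{t'\hbar\omega}2\,\mathrm dt' .$$
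Thus $|\partial_\hbar^jS|\le|\omega|^{j+1}$ and $|S|\le2/\hbar$. For $\hbar>0$, Young's inequality shows that $\mathcal L$ is bounded on every Sobolev space $H^l(\mathbb R^{2d})$, and that each of its $\hbar$-derivatives loses finitely many derivatives. Hence $a_t=e^{t\mathcal L}a$ is smooth in $(t,\hbar,\theta)$ for $\hbar>0$, with values in every $H^l$. Since $q_\theta$ is real and $\omega$ is antisymmetric, $\mathcal L$ is skew-adjoint on $L^2$.

Fix $\hbar>0$ and $\theta$, and put
$$F_L(t)=\max_{2m+l+r=L}\big\|\langle\zeta\rangle^l\partial_\hbar^m\partial_\theta^r\hat a_t\big\|_{L^2}.$$
Apply $\langle\zeta\rangle^l\partial_\hbar^m\partial_\theta^r$ to the Fourier transform of (3.2), and use
$$\big|\langle\zeta\rangle^l-\langle\zeta-\eta\rangle^l\big|\le\sum_{i\ge1}\binom li|\eta|^i\langle\zeta-\eta\rangle^{l-i}.$$
In a typical term, $\partial_\hbar^{m_1}\partial_\theta^{r_1}$ falls on $\hat q_\theta$, $\partial_\hbar^j$ falls on $S$, and $i$ powers of the weight move to $\eta$. Put $I=2m_1+j+i+r_1$.

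The term with $I=0$ is the skew-adjoint operator applied to $\langle\zeta\rangle^l\partial_\hbar^m\partial_\theta^r\hat a_t$, so it does not contribute to the growth of the norm. By Young's inequality, a term with $I\ge1$ is at most its numerical factor times
$$E_{I+1}(\partial_\theta^{r_1}q_\theta)\,F_{L-I+1}\le C_1^I(I!)^\sigma F_{L-I+1}.$$
As in Lemma 3.2, the numerical factors for fixed $I$ sum to at most $\binom LI$. Therefore
$$F_L(t)\le F_L(0)+\int_0^t\sum_{I=1}^L\binom LIC_1^I(I!)^\sigma F_{L-I+1}(t')\,\mathrm dt'.\tag{3.4}$$

Since $a$ has compact support, Plancherel's theorem gives $F_L(0)\le C_0\rho^L(L!)^\sigma$ for some $C_0$ and some $\rho\ge2C_1$. For $1\le I\le L$ we have $\binom LI\ge L-I+1$, and so
$$\binom LI\frac{(I!)^\sigma((L-I+1)!)^\sigma}{(L!)^\sigma}=\binom LI^{1-\sigma}(L-I+1)^\sigma\le L.$$
Put $G_L=\max_{L'\le L}F_{L'}/(\rho^{L'}(L'!)^\sigma)$. Then (3.4) implies
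$$G_L(t)\le C_0+2C_1L\int_0^tG_L(t')\,\mathrm dt',$$
and Gronwall's lemma gives $F_L(t)\le C_0(\rho e^{2C_1T})^L(L!)^\sigma$.

This bound is uniform in $\hbar\in(0,1]$, so $a_t$ extends smoothly to $\hbar=0$. By the Cauchy–Schwarz inequality, $E_L(\partial_\theta^ra_t)\le C\sup_\hbar F_{L+r+d+1}(t)$. This proves (3.3).

Finally, expand (3.2) at $\hbar=0$. The coefficient $a_t^{[m]}$ satisfies the transport equation
$$\partial_ta_t^{[m]}=\big(\partial_\xi q_\theta^{[0]}\cdot\partial_x-\partial_xq_\theta^{[0]}\cdot\partial_\xi\big)a_t^{[m]}+S_m,$$
where $S_m$ consists of differential operators applied to the $a_t^{[j]}$ with $j<m$. The support statement follows by induction on $m$ and the method of characteristics. $\square$

## 4 Transport of energy to the incoming region

### 4.1 The geometric setting

Throughout this section we fix a nontrapping medium $\mathcal M_*$, with Hamiltonian $H_*$. All estimates are uniform for $\mathcal M$ in a ball
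$$\mathcal B=\{\mathcal M:\|\mathcal M-\mathcal M_*\|_X\le2\delta\},$$
where $\delta\in(0,1]$ does not depend on $k$.

For small $\delta$ we have $A\ge A_{\min}>0$ and $|n|\le n_{\max}$ on $\mathcal B$. Choose $K\ge1$ with
$$A_{\min}K^2\ge4(n_{\max}+2).\tag{4.1}$$
Fix $\varphi\in G_c^\sigma(B_{K+2})$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_{K+1}$. Put
$$Z=\{|x|\le R_1,\ |\xi|\le K+2\},\qquad\Sigma=Z\cap\{H_*=0\},\qquad\Gamma=\{x\cdot\xi<-R_0|\xi|\}.$$

The *incoming region* $\Gamma$ is open. It is invariant under the backward flow of every medium, because backward trajectories from $\Gamma$ are straight lines that avoid $\overline{B_{R_0}}$. Every backward ray of $\mathcal M_*$ enters $\Gamma$. By compactness, there is $T>0$ such that the flow of $\mathcal M_*$ at time $-T$ maps $\Sigma$ into $\Gamma$.

Choose a small compact neighbourhood $V$ of $\Sigma$, and $\phi_\Sigma\in G^\sigma_c$ supported in $V$ and equal to $1$ near $\Sigma$. Choose $R$ large and put $\Omega=B_R\times B_R$. After reducing $\delta$, continuous dependence of the flow gives the following for all $\mathcal M\in\mathcal B$.

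- (G1) The sets $Z$ and $\Phi_{-t}(V)$, $0\le t\le T$, lie in a fixed compact subset of $\Omega$.
- (G2) The set $\Phi_{-T}(V)$ lies in a fixed compact subset of $\Omega\cap\Gamma$.
- (G3) We have $|H|\ge c$ on a fixed neighbourhood of $Z':=Z\cap\operatorname{supp}(1-\phi_\Sigma)$.

Fix a real $\chi\in G^\sigma_c(B_{R+1})$ equal to $1$ on $B_R$, and put
$$q=\chi(x)\chi(\xi)\Big(H+\frac{\hbar^2}4\sum_{i,j}\partial_i\partial_jA_{ij}\Big).$$
This symbol is real, affine in $\mathcal M$, and bounded in $\mathcal S$. On $\Omega$ it equals the Weyl symbol of $P$.

For a solution $u$ as in Definition 2.3, with any $f$, put
$$v=\chi u,\qquad v^I=\chi u^I,\qquad v^S=\chi u^S,\qquad\mathcal N=\|u\|_{L^2(B_{R+3})}+\|u^I\|_{L^2(B_{R+3})}+\|f\|.$$
By (2.3), $\|g\|\le C\mathcal N$. For $\varphi_1\in G^\sigma_c$, the kernel of $\varphi_1(\hbar D)$ is bounded by $Ck^d\exp(-c(k|x-x'|)^{1/\sigma})$. Together with (2.2), this gives
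$$\|\chi_2\,\varphi_1(\hbar D)(1-\chi_3)u^S\|\le\mathcal E\mathcal N\tag{4.2}$$
for fixed cutoffs $\chi_2,\chi_3$ with $\chi_3=1$ near $\operatorname{supp}\chi_2$.

### 4.2 The transport estimate

**Lemma 4.1 (Localisation in phase space).** Let $b$ range over a bounded subset of $\mathcal S$.

(i) If $\operatorname{ES}(b)$ lies in a fixed compact subset of $\Omega$, then $\|\operatorname{Op}(b)\operatorname{Op}(q)v\|\le C\|f\|+\mathcal E\mathcal N$.

(ii) If $\operatorname{ES}(b)\subset Z'$, then $\|\operatorname{Op}(b)v\|\le C(\|f\|+\hbar\mathcal N)$. If also $f=0$, then $\|\operatorname{Op}(b)v\|\le\mathcal E\mathcal N$.

(iii) If $\operatorname{ES}(b)$ lies in a fixed compact subset of $\Omega\cap\Gamma$, then $\|\operatorname{Op}(b)v^S\|\le\mathcal E\mathcal N$.

*Proof.* (i) Choose $\phi\in G^\sigma_c(\Omega)$ equal to $1$ near the compact set. Then $\operatorname{ES}(b-b\#\phi)=\emptyset$, so by Lemma 3.2 it suffices to treat $b=\phi$.

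Write $P=\sum_{|\gamma|\le2}(\hbar D)^\gamma g_\gamma$, with $g_\gamma=g_\gamma(\hbar;x)$ bounded in $\mathcal S$. The symbol of $\operatorname{Op}(\phi)(\hbar D)^\gamma$ is a polynomial in $\hbar$ with coefficients in $G^\sigma_c$. Hence the symbol of $\operatorname{Op}(\phi)P$ is bounded in $\mathcal S$. Its Taylor series at $\hbar=0$ is the Moyal series of $\phi$ with the Weyl symbol of $P$. This is also the Taylor series of $\phi\#q$. Thus
$$\|\operatorname{Op}(\phi)(P-\operatorname{Op}(q))\|\le\mathcal E.$$

Now $Pv=f+[P_0,\chi]u$. The last term has norm at most $C\mathcal N$ and vanishes in $B_R$. It is unchanged on multiplication by $1-\chi_2$, where $\chi_2\in G_c^\sigma(B_R)$ equals $1$ near the $x$-projection of $\operatorname{supp}\phi$. Since $\operatorname{ES}(\phi\#(1-\chi_2))=\emptyset$, part (i) follows.

(ii) Choose $\phi\in G^\sigma_c(\Omega)$ equal to $1$ near $Z'$ and supported in the neighbourhood in (G3). Put $\rho=1-(\phi/H)\#q$, and let $\rho^{m}$ denote its $m$-fold $\#$-product. Then
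$$1=\rho^{m}+\sum_{j<m}\rho^{j}\#(\phi/H)\#q.$$
Since $\rho^{[0]}=1-\phi$ vanishes near $Z'$, the symbol $b\#\rho^{m}$ vanishes to order $m$ everywhere. Lemma 3.2 and part (i), applied to $\phi/H$, give
$$\|\operatorname{Op}(b)v\|\le C^m\big((\hbar m^{1/\kappa})^m\mathcal N+\|f\|+\mathcal E\mathcal N\big)\qquad(m\ge1),$$
with constants independent of $m$. For the first claim take $m=1$. For the second take $m=\lceil\epsilon k^\kappa\rceil$, with $\epsilon>0$ small and fixed.

(iii) After a partition of unity and a rotation, we may assume that
$$\operatorname{ES}(b)\subset\{x_1\ge R_0+2\epsilon,\ \xi_1\le-2\epsilon\}$$
for a fixed $\epsilon>0$. Choose Gevrey cutoffs $\chi_2(x)$ and $\varphi_1(\xi)$ whose product is $1$ near $\operatorname{ES}(b)$, supported in $B_R\cap\{x_1>R_0+\epsilon\}$ and $\{\xi_1<-\epsilon\}$ respectively. By Lemma 3.2 and (4.2), it suffices to show that $\|\chi_2\varphi_1(\hbar D)u^S\|\le\mathcal E\mathcal N$.

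The function $\varphi_1(\hbar D)u^S$ is the limit, as $\epsilon'\downarrow0$, of the convolution of $g$ with
$$\mathcal K(x)=(2\pi\hbar)^{-d}\int\frac{e^{\mathrm ikx\cdot\xi}\,\varphi_1(\xi)}{(\xi_1-\mu)(\xi_1+\mu)}\,\mathrm d\xi,\qquad\mu=\big(1+\mathrm i\epsilon'-|\xi'|^2\big)^{1/2}.$$
Here $\xi=(\xi_1,\xi')$, and $\mu$ has positive real and imaginary parts. On $\operatorname{supp}\varphi_1$ we have $|\xi_1-\mu|\ge\epsilon$. Hence $\varphi_1/(\xi_1-\mu)$ is a $G_c^\sigma$ function of $\xi_1$, uniformly in $\xi'$ and $\epsilon'$. Insert
$$(\xi_1+\mu)^{-1}=-\mathrm i\int_0^\infty e^{\mathrm it(\xi_1+\mu)}\,\mathrm dt$$
and apply (2.1) in the variable $\xi_1$. For $x_1\ge\epsilon$ this gives
$$|\mathcal K(x)|\le Ck^d\int_0^\infty\exp\big(-c(kx_1+t)^{1/\sigma}\big)\,\mathrm dt\le\mathcal E.$$
Since $g$ is supported in $\{x_1\le R_0\}$, only these values of $\mathcal K$ occur. $\square$

**Proposition 4.2 (Transport).** Fix $a\in\mathcal S$ with $\operatorname{ES}(a)\subset Z$. Let $a_t$ solve (3.2) with Hamiltonian $q$ and initial value $\phi_\Sigma a$. Then
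$$\big|(\operatorname{Op}(a)v,v)-(\operatorname{Op}(a_T)v^I,v^I)\big|\le\begin{cases}Ck\|f\|\mathcal N+C\hbar\mathcal N^2&\text{for any }f,\\ \mathcal E\mathcal N^2&\text{if }f=0.\end{cases}$$

*Proof.* By Lemma 4.1(ii), we may replace $a$ by $a_0=\phi_\Sigma a$. By (G1), the flows of $q^{[0]}$ and $H$ agree on $V$ for times in $[-T,0]$. Theorem 3.3 then shows that the $a_t$ are bounded in $\mathcal S$, with $\operatorname{ES}(a_t)\subset\Phi_{-t}(V)$. Next,
$$\frac{\mathrm d}{\mathrm dt}(\operatorname{Op}(a_t)v,v)=\mathrm ik\big[(v,\operatorname{Op}(\bar a_t)\operatorname{Op}(q)v)-(\operatorname{Op}(a_t)\operatorname{Op}(q)v,v)\big].$$
By Lemma 4.1(i), this has modulus at most $Ck\|f\|\mathcal N+\mathcal E\mathcal N^2$. Finally,
$$(\operatorname{Op}(a_T)v,v)-(\operatorname{Op}(a_T)v^I,v^I)=(\operatorname{Op}(a_T)v^S,v)+(v^I,\operatorname{Op}(\bar a_T)v^S).$$
By (G2) and Lemma 4.1(iii), this has modulus at most $\mathcal E\mathcal N^2$. $\square$

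A first consequence is the classical nontrapping estimate. We include the proof because we need uniformity on $\mathcal B$.

**Corollary 4.3 (Stability).** Let $\mathcal M\in\mathcal B$ and $\rho>0$. If $u^I=0$, then $\|u\|_{H^2_\hbar(B_\rho)}\le C_\rho k\|f\|$. If $f=0$, then $\|u\|_{H^2_\hbar(B_\rho)}\le C_\rho k$, and hence $\mathcal N\le Ck$.

*Proof.* Let $u^I=0$ and $v_1=\chi_1u$. Then $\|Pv_1\|\le\|f\|+C\hbar\mathcal N$. We also have
$$A_{\min}\|\hbar\nabla v_1\|^2\le(n_{\max}+1)\|v_1\|^2+\|Pv_1\|^2,\qquad\|v_1\|^2\le\|\varphi(\hbar D)v_1\|^2+K^{-2}\|\hbar\nabla v_1\|^2.$$
Apply Proposition 4.2 to $a=\chi_1\#\varphi^2\#\chi_1$, for which $(\operatorname{Op}(a)v,v)=\|\varphi(\hbar D)v_1\|^2$. With (4.1) this gives
$$\|v_1\|^2\le Ck\|f\|\mathcal N+C\hbar\mathcal N^2.$$

Let $\chi_0\in C_c^\infty(B_{R_0+1/2})$ equal $1$ near $\overline{B_{R_0}}$. Then $(1-\chi_0)u=-(P_0-\mathrm i0)^{-1}[P_0,\chi_0]u$. By (2.3), $\|[P_0,\chi_0]u\|\le C\hbar(\|v_1\|+\|f\|)$. Hence (2.2) gives
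$$\|u\|_{L^2(B_\rho)}\le C_\rho(\|v_1\|+\|f\|).\tag{4.3}$$
Thus $\mathcal N^2\le Ck\|f\|\mathcal N+C\hbar\mathcal N^2$, and so $\mathcal N\le Ck\|f\|$ for $k$ above some fixed $\bar k$. With (4.3) and (2.3), this proves the first claim for $k\ge\bar k$.

The set $[1,\bar k]\times\mathcal B$ is compact for the uniform norm on the coefficients. The variational problem on a ball is uniquely solvable and depends continuously on $(k,\mathcal M)$. This covers $k\le\bar k$.

The second claim follows by applying the first to $u^S$, since $Pu^S=(P_0-P)u^I$. $\square$

### 4.3 Representation of the energy functionals

From now on $f=0$.

**Lemma 4.4 (High spatial frequencies).** There is $\tau_0>0$ such that
$$\|\Xi(D)v\|_{H^1_\hbar}\le Ck^d\mathcal N,\qquad\text{where }\ \Xi(\eta)=\exp\big(\tau_0(|\eta|-Kk)_+^{1/\sigma}\big).$$

*Proof.* We may replace $\Xi$ by $\min(\Xi,t)$ and let $t\to\infty$ at the end. We have $|\log\Xi(\eta)-\log\Xi(\eta')|\le\tau_0|\eta-\eta'|^{1/\sigma}$. For multiplication by $g_1\in G^\sigma_c$, Young's inequality therefore gives
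$$\|\Xi(D)g_1\Xi(D)^{-1}-g_1\|\le C\int\big(e^{\tau_0|\eta|^{1/\sigma}}-1\big)|\hat g_1(\eta)|\,\mathrm d\eta.\tag{4.4}$$
By (2.1), the right side tends to $0$ with $\tau_0$.

Put $\tilde v=\Xi(D)v$, and pair $\Xi(D)Pv$ with $\tilde v$. Applying (4.4) to $A-I$ and $n-1$, we obtain for small $\tau_0$
$$\tfrac12A_{\min}\|\hbar\nabla\tilde v\|^2\le(n_{\max}+2)\|\tilde v\|^2+\|\Xi(D)Pv\|^2.$$
Since $\Xi=1$ for $|\eta|\le Kk$, we also have $\|\tilde v\|^2\le\|v\|^2+K^{-2}\|\hbar\nabla\tilde v\|^2$. By (4.1),
$$\|\tilde v\|_{H^1_\hbar}\le C\big(\|v\|+\|\Xi(D)[P_0,\chi]u\|\big).$$

It remains to bound the last term. Let $j_k(x)$ be the mean of $e^{\mathrm ik\hat x\cdot x}$ over $\hat x\in\mathbb S^{d-1}$. Let $\chi_2\in G^\sigma_c(B_1)$ be radial, nonnegative, and equal to $1$ on $B_{1/2}$. Put
$$\Theta=\chi_2j_k\Big/\!\int\chi_2j_k^2.$$
The denominator is at least $ck^{-d}$, since $j_k\ge\cos\frac12$ for $|x|\le1/(2k)$. So (2.1) gives
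$$|\hat\Theta(\eta)|\le Ck^d\exp\big(-c(|\eta|-k)_+^{1/\sigma}\big).$$

The mean value property of the Helmholtz equation shows that $u=u_1:=\Theta*(\mathbf 1_{B_{R+3}}u)$ near $\operatorname{supp}\nabla\chi$. For small $\tau_0$ we have $\|\Xi(D)u_1\|_{H^1_\hbar}\le Ck^d\mathcal N$. The operator $[P_0,\chi]$ is of first order with Gevrey coefficients, so (4.4) completes the proof. $\square$

**Theorem 4.5 (Representation).** For each energy functional there is $a\in\mathcal S$, independent of $\mathcal M$ and with $\operatorname{ES}(a)\subset Z$, such that for all $\mathcal M\in\mathcal B$
$$|J_k-\tilde J|\le\mathcal E,\qquad\text{where }\ \tilde J:=(\operatorname{Op}(a_T)v^I,v^I).\tag{4.5}$$

*Proof.* Corollary 4.3 gives $\mathcal N\le Ck$. By Proposition 4.2, it therefore suffices to find $a$ with $|J_k-(\operatorname{Op}(a)v,v)|\le\mathcal E$.

*Case (N).* By Lemma 4.4, $\|(1-\varphi(\hbar D))v\|_{H^1_\hbar}\le\mathcal E$. So we may take
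$$a=(\xi^{\gamma'}\varphi)\#w\#(e^{\mathrm ix_0\cdot\xi}\xi^\gamma\varphi).$$

*Case (F).* Put $W=w(\hbar D)$. Plancherel's theorem, the identity $\operatorname{Im}(t-\mathrm i0)^{-1}=\pi\delta_0(t)$ and (2.4) give
$$\operatorname{Im}(Wu^S,g)=\frac{k^d}{4(2\pi)^{d-1}}\int_{\mathbb S^{d-1}}w(\hat x)\Big|\int e^{-\mathrm ik\hat x\cdot x}g\,\mathrm dx\Big|^2\mathrm d\hat x=\hbar J_k.$$
On the other hand, $P_0u^S=g=\chi_1g$, and $W$ commutes with $P_0$. Using (4.2), we find
$$([P_0,\chi_1]Wu^S,u^S)=(Wu^S,g)-(g,W\chi_1u^S)=2\mathrm i\operatorname{Im}(Wu^S,g)+\mathcal E.$$
Hence $J_k=(\operatorname{Op}(a)u^S,u^S)+\mathcal E$, where
$$\operatorname{Op}(a)=\frac1{2\mathrm i\hbar}[P_0,\chi_1]W=\Big(-\nabla\chi_1\cdot\hbar D+\frac{\mathrm i\hbar}2\Delta\chi_1\Big)W.$$
Here $a\in\mathcal S$ and $\operatorname{ES}(a)\subset\operatorname{supp}\chi_1\times\operatorname{supp}w\subset Z$. By (4.2), we may replace $u^S$ by $v^S$.

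Choose $\varphi_1\in G_c^\sigma$ equal to $1$ near $\operatorname{supp}w$ and to $0$ near $\boldsymbol\alpha$. The Fourier transform of $v^I$ is $\hat\chi(\eta-k\boldsymbol\alpha)$, so $\|\varphi_1(\hbar D)v^I\|\le\mathcal E$ by (2.1). By Lemma 3.2, both $\operatorname{Op}(a)v^I$ and $\operatorname{Op}(\bar a)v^I$ then have norm at most $\mathcal E$. We may therefore replace $v^S$ by $v$. $\square$

## 5 Parametric regularity

Theorem 3.3 controls the derivatives of $\tilde J$. We control those of the remainder in (4.5) by interpolation.

**Theorem 5.1 (Regularity uniform in $k$).** Let $\mathcal C$ be a compact set of nontrapping media, and let $J_k$ be an energy functional. There is $C$ such that the Fréchet derivatives of $\mathcal M\mapsto J_k(\mathcal M)$ satisfy
$$\big|\mathrm d^rJ_k(\mathcal M)[\mathcal M'_1,\dots,\mathcal M'_r]\big|\le C^{r+1}(r!)^{2\sigma}\prod_{i=1}^r\|\mathcal M'_i\|_X$$
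for all $k\ge1$, $r\ge0$, $\mathcal M\in\mathcal C$ and $\mathcal M_i'\in X$. In case (N), the constant is independent of the incident field.

*Proof.* By compactness we may assume that $\|\mathcal M-\mathcal M_*\|_X\le\delta$, in the setting of §4. For each $k$, a Neumann series shows that $J_k$ is smooth in the medium. Polarisation costs a factor $r^r/r!\le e^r$. It therefore suffices to bound the derivatives at $\theta=0$ along the segments $\mathcal M+\theta\mathcal M'$, where $\|\mathcal M'\|_X\le1$ and $|\theta|\le\delta$. These segments lie in $\mathcal B$.

The symbol $q$ is affine in $\theta$, while $a$ and $v^I$ do not depend on $\theta$. Hence (3.3) gives
$$|\partial_\theta^r\tilde J|\le E_0(\partial_\theta^ra_T)\|v^I\|^2\le C^{r+1}(r!)^\sigma.\tag{5.1}$$
With (4.5), this settles the case $r=0$.

Let $r\ge1$. Then $\partial_\theta^ru$ is the outgoing solution of
$$P\,\partial_\theta^ru=-r(\partial_\theta P)\,\partial_\theta^{r-1}u.$$
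By Corollary 4.3 and induction, $\|\partial_\theta^ru\|_{H^2_\hbar(B_{R_1})}\le(Ck)^{r+1}r!$. Since $J_k$ is a quadratic form of norm at most $Ck^2$,
$$|\partial_\theta^rJ_k|\le(Ck)^{r+4}r!.\tag{5.2}$$

Put $F(\theta)=J_k-\tilde J$. By (4.5), (5.1) and (5.2), on $[-\delta,\delta]$ we have
$$|F|\le C\epsilon,\qquad\frac{|F^{(2r)}|}{(2r)!}\le Ck^4\Upsilon^{2r},$$
where $\epsilon=\exp(-ck^\kappa)$ and $\Upsilon=C(k+r^{\sigma-1})\ge1/\delta$.

Let $\rho=\epsilon^{1/(2r)}/\Upsilon\le\delta$. The Taylor polynomial of $F$ at $0$ of degree $2r-1$ is then bounded by $Ck^4\epsilon$ on $[-\rho,\rho]$. By Bernstein's inequality for polynomials on ellipses, it is bounded by $(1+\sqrt2)^{2r}Ck^4\epsilon$ on the complex disc $|\theta|\le\rho$. Cauchy's estimate gives
$$|F^{(r)}(0)|\le C\,6^r\,r!\,\Upsilon^r\,k^4\exp(-ck^\kappa/2).$$
Finally, $r^{r(\sigma-1)}\le C^r(r!)^{\sigma-1}$, and
$$\sup_{k\ge1}k^{r+4}\exp(-ck^\kappa/2)\le C^{r+1}(r!)^{1/\kappa}=C^{r+1}(r!)^{2\sigma-1}.$$
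Thus $|F^{(r)}(0)|\le C^{r+1}(r!)^{2\sigma}$. Adding (5.1) proves the theorem. $\square$

**Corollary 5.2.** Under Assumption 2.5, every energy functional satisfies (1.7), where $b^\nu=\prod_jb_j^{\nu_j}$.

*Proof.* Take $\mathcal C=\mathcal M(U)$, and use that $\mathcal M(y)$ is affine in $y$. $\square$

By the Leibniz rule, (1.7) extends to polynomials in finitely many energy functionals and their conjugates. Theorems 6.1 and 7.1 therefore also apply to higher moments.

**Proposition 5.3 (Nontrapping is necessary).** Suppose that a medium with $n>0$ is not nontrapping. Then $\int_{B_{R_0+1}}|u|^2$ is unbounded as $k$ and the incident field vary.

*Proof.* Suppose that it is bounded. The argument for (4.3), applied to $u^S$, shows that $u$ is then bounded in $L^2_{\rm loc}$.

The set $\{H=0\}\cong\mathbb R^d\times\mathbb S^{d-1}$ is connected. The points whose rays come from infinity form a nonempty, open, proper subset, which therefore has a boundary point. The ray through that point stays in $\overline{B_{R_0}}$ for all large negative times. Hence, for any $T_0$, some ray coming from infinity spends time at least $T_0$ in $B_{R_0+1}$.

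Let this ray arrive along the line through $x_*\in\overline{B_{R_0+1}}$ with unit direction $\xi_*$. Put
$$u^I(x)=c\,k^{3(d-1)/4}\int_{\{\hat x\in\mathbb S^{d-1}:\,|\hat x-\xi_*|\le k^{-1/2}\}}e^{\mathrm ik(x-x_*)\cdot\hat x}\,\mathrm d\hat x.$$
By Plancherel's theorem on the hyperplanes orthogonal to $\xi_*$, this is an incident field if $c=c(d)$ is small. Moreover $|u^I|\ge c'k^{(d-1)/4}$ on the tube about the line that is centred at $x_*$ and has length $1$ and radius $\frac12k^{-1/2}$.

Let $\mu$ and $\mu^I$ be semiclassical defect measures of $u$ and $u^I$ along a sequence $k\to\infty$. They are invariant under the flows of $H$ and $|\xi|^2$ respectively [23, Chapter 5]. They agree on $\Gamma$ by Lemma 4.1(iii), whose proof does not use nontrapping and works for any large $R$.

The measure $\mu^I$ is carried by $\{\xi=\xi_*\}$. By the lower bound on the tube, its restriction to the incoming line is $c''\mathrm dt$, with $c''$ bounded below independently of $T_0$. So $\mu$ restricts to $c''\mathrm dt$ on the whole ray, and
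$$\liminf\int_{B_{R_0+1}}|u|^2\ge c''T_0.$$
Since $T_0$ is arbitrary, this is a contradiction. $\square$

## 6 Dimension truncation

Let $J_k^s(y)=J_k(y_1,\dots,y_s,0,0,\dots)$.

**Theorem 6.1.** Under Assumption 2.5,
$$|\mathbb E[J_k]-\mathbb E[J_k^s]|\le Cs^{-2/p+1}\qquad\text{for all }k\ge1\text{ and }s\ge1.$$

*Proof.* Expand $J_k^j$ in $y_j$ about $0$. The linear term has mean zero, so (1.7) gives $|\mathbb E[J_k^j-J_k^{j-1}]|\le Cb_j^2$. By continuity, $\mathbb E[J_k^j]\to\mathbb E[J_k]$ as $j\to\infty$. Sum over $j>s$ and use $b_j\le Cj^{-1/p}$. $\square$

## 7 QMC error bound

We recall two standard bounds for integration over $[-\frac12,\frac12]^s$, with $N\ge2$ a power of $2$. Let positive weights $\gamma_{\mathfrak u}$ be given for $\mathfrak u\subset\{1,\dots,s\}$. We identify $\mathfrak u$ with its indicator multi-index.

First, a randomly shifted lattice rule can be constructed component by component [14, Theorem 2.1] whose root-mean-square error for an integrand $F$ is at most
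$$\Big(\frac2N\sum_{\mathfrak u\ne\emptyset}\gamma_{\mathfrak u}^\lambda\vartheta^{|\mathfrak u|}\Big)^{1/(2\lambda)}\Big(\sum_{\mathfrak u}\frac{\|\partial^{\mathfrak u}F\|_\infty^2}{\gamma_{\mathfrak u}}\Big)^{1/2},\qquad\tfrac12<\lambda\le1.\tag{7.1}$$

Second, for each integer $\alpha\ge2$, an interlaced polynomial lattice rule of order $\alpha$ can be constructed ([4]; see also [13, Theorem 5.4]) whose error is at most
$$\Big(\frac4N\sum_{\mathfrak u\ne\emptyset}\gamma_{\mathfrak u}^\lambda\vartheta^{|\mathfrak u|}\Big)^{1/\lambda}\ \max_{\mathfrak u}\frac{2^{|\mathfrak u|}}{\gamma_{\mathfrak u}}\sum_{\nu\in\{1,\dots,\alpha\}^{\mathfrak u}}\|\partial^\nu F\|_\infty,\qquad\tfrac1\alpha<\lambda\le1.\tag{7.2}$$
In both bounds, $\vartheta\ge1$ depends only on $\lambda$ and, in (7.2), on $\alpha$.

**Theorem 7.1.** Under Assumption 2.5 there are QMC rules, independent of $k$ and of the energy functional, with the following properties.

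(i) For any $\delta\in(0,\frac12)$, the randomly shifted lattice rule satisfies
$$\big(\mathbb E_{\Delta}\big|\mathbb E[J_k^s]-Q_{s,N,\Delta}(J_k^s)\big|^2\big)^{1/2}\le C_\delta N^{-1+\delta}.$$

(ii) The interlaced polynomial lattice rule of order $\alpha=\lfloor1/p\rfloor+1$ satisfies
$$|\mathbb E[J_k^s]-Q_{s,N}(J_k^s)|\le CN^{-1/p}.$$

The constants are independent of $k\ge1$, $s$ and $N$.

*Proof.* Fix $\beta\in(2\sigma,1/p)$ and put $B_\nu=(|\nu|!)^\beta b^\nu$. By (1.7), $\|\partial^\nu J_k^s\|_\infty\le C2^{-|\nu|}B_\nu$. If all $\nu_j\le\alpha$, then $\nu!\le(\alpha!)^{|\nu|}$. The multinomial theorem therefore gives
$$\sum_{\nu:\ \max_j\nu_j\le\alpha}\vartheta^{|\nu|}B_\nu^p\le\sum_{m\ge0}(m!)^{\beta p-1}\Big(\vartheta\,\alpha!\sum_jb_j^p\Big)^m<\infty.\tag{7.3}$$

For (ii), take $\lambda=p$ and $\gamma_{\mathfrak u}=\sum_{\nu\in\{1,\dots,\alpha\}^{\mathfrak u}}B_\nu$ in (7.2). The maximum is at most $C$. The first sum is bounded by (7.3), since $t\mapsto t^p$ is subadditive.

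For (i), take $\lambda=1/(2-2\delta)$ and $\gamma_{\mathfrak u}=B_{\mathfrak u}^{2/(1+\lambda)}$ in (7.1). Both sums are then at most $\sum_{\mathfrak u}\vartheta^{|\mathfrak u|}B_{\mathfrak u}^{2\lambda/(1+\lambda)}$. This is bounded independently of $s$ by (7.3), because the $B_{\mathfrak u}$ are bounded and $2\lambda/(1+\lambda)>\frac23>p$. $\square$

## 8 Extrapolation in the wavenumber and Galerkin approximation

In this section $u^I=e^{\mathrm ik\boldsymbol\alpha\cdot x}$, and Assumption 2.5 holds. We cover $\mathcal M(U)$ by finitely many of the balls of §4, so all constants are uniform in $y$.

### 8.1 The accuracy of extrapolation

**Theorem 8.1 (High wavenumbers from moderate ones).** With the notation (1.4), for all $M\ge1$, $k\ge k_*$ and $y\in U$,
$$\Big|J_k(y)-\sum_{i=0}^ML_i(1/k)\,J_{k_i}(y)\Big|\le Ce^{-M}.$$

*Proof.* For a plane wave, the definition of $\operatorname{Op}$ gives
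$$\tilde J(\hbar)=\int e^{\mathrm i\zeta_2\cdot\boldsymbol\alpha}\Big(\int e^{\mathrm i\zeta_1\cdot x}\chi(x+\tfrac\hbar2\zeta_2)\,\chi(x-\tfrac\hbar2\zeta_2)\,\mathrm dx\Big)\,\hat a_T(\hbar;\mathrm d\zeta).$$
The $j$th $\hbar$-derivative of the inner integral is bounded by $C^{j+1}(j!)^\sigma|\zeta|^j$. By (3.3), $\tilde J$ is therefore smooth on $[0,1]$, and
$$|\partial_\hbar^m\tilde J|\le\sum_{j=0}^m\binom mjC^{j+1}(j!)^\sigma E_{2m-j}(a_T)\le C^{m+1}(m!)^{2\sigma}.$$
So the interpolation error for $\tilde J$ on $[0,1/k_*]$ is at most
$$\frac{\sup|\partial_\hbar^{M+1}\tilde J|}{k_*^{M+1}(M+1)!}\le C\,(C/M)^{M+1}.$$

The nodes have spacing $1/(2Mk_*)$. Hence, for $0\le\hbar\le1/k_*$,
$$\sum_{i=0}^M|L_i(\hbar)|\le\sum_{i=0}^M\frac{(2M)^M}{i!\,(M-i)!}\le(4e)^M.\tag{8.1}$$
By (4.5), replacing $\tilde J$ by $J$ at $k$ and at the nodes adds at most $C(4e)^M\exp(-ck_*^\kappa)$. Since $k_*^\kappa=M^{1+\kappa}$, both contributions are at most $Ce^{-M}$. $\square$

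### 8.2 The accuracy of the Galerkin approximation

Let $\mathrm{DtN}_k$ be the outgoing Dirichlet-to-Neumann map on $\partial B_{R_1}$. For all $v'\in H^1(B_{R_1})$, the total field satisfies
$$\int_{B_{R_1}}\big(A\nabla u\cdot\nabla\overline{v'}-k^2nu\overline{v'}\big)-\int_{\partial B_{R_1}}(\mathrm{DtN}_ku)\,\overline{v'}=\int_{\partial B_{R_1}}(\partial_ru^I-\mathrm{DtN}_ku^I)\,\overline{v'}.\tag{8.2}$$
Let $u_\ell$ be the Galerkin solution in the polynomials of total degree at most $\ell$. Their traces are finite sums of spherical harmonics, on which $\mathrm{DtN}_k$ acts diagonally, so this map needs no truncation. Let $J_{k,\ell}$ be the quadratic form of §2.2 evaluated at $u_\ell$.

**Lemma 8.2.** There is $C_2$ such that, if $\ell\ge C_2k^2$, then $u_\ell$ exists, is unique, and satisfies
$$|J_k-J_{k,\ell}|\le C\exp(-c\ell^{1/\sigma}).$$

*Proof.* We use Schatz's duality argument. After multiplication by $\hbar^2$, the form in (8.2) is continuous on $H^1_\hbar$ and satisfies a Gårding inequality, uniformly in $k\ge1$; see [19, Lemma 3.3] for the boundary term.

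The adjoint solution with data $g_1\in L^2(B_{R_1})$ is the conjugate of an outgoing solution. By Corollary 4.3, applied with $R_1$ in place of $R_0$, its $H^2_\hbar$ norm is at most $Ck\|g_1\|$. For $\ell\ge k$, standard polynomial approximation reproduces it to within $C(k^2/\ell)\|g_1\|$ in $H^1_\hbar$. Galerkin orthogonality then gives
$$\|u-u_\ell\|_{L^2(B_{R_1})}\le C\frac{k^2}\ell\|u-u_\ell\|_{H^1_\hbar(B_{R_1})}.$$
For large $C_2$, the Gårding inequality now yields uniqueness, existence and quasioptimality.

To bound the best approximation error, remove from $v=\chi u$ all frequencies $|\eta|>\ell/(2eR_1)$. For large $C_2$, Lemma 4.4 shows that this changes $v$ by at most $Ck^{d+1}\exp(-c\ell^{1/\sigma})$ in $H^1_\hbar$.

In the remaining Fourier integral, replace $e^{\mathrm i\eta\cdot x}$ by its Taylor polynomial of degree $\ell$. The resulting error in $H^1_\hbar(B_{R_1})$ is at most $Ck\,\ell^{1+d/2}2^{-\ell}$.

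Since $k\le\ell$, all powers of $k$ can be absorbed into the exponential. This includes those from the norm of the quadratic form and from $\|u\|_{H^1_\hbar(B_{R_1})}$. $\square$

### 8.3 The overall error and cost

**Theorem 8.3 (Error and cost independent of $k$).** Let Assumption 2.5 hold, let $J_k$ be an energy functional for plane-wave incidence, and let $Q_{s,N}$ be the rule of Theorem 7.1(ii). Then there are $C$ and $M_0$ such that (1.6) holds for all $s\ge1$, all $N\ge2$ that are powers of $2$, and all $M\ge M_0$.

In particular, for every $k\ge1$ and $\varepsilon\in(0,\frac12)$, the value $\mathbb E[J_k]$ is obtained to accuracy $\varepsilon$ from at most $C\varepsilon^{-p}\log(1/\varepsilon)$ linear systems, each with at most $C\log^{5\sigma d}(1/\varepsilon)$ unknowns.

*Proof.* Every wavenumber used in (1.5) is at most $2M^{2\sigma}$. For $M\ge M_0$ we have $\ell\ge C_2(2M^{2\sigma})^2$, so Lemma 8.2 applies. With Theorem 8.1 and (8.1), it gives
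$$|J_k-J_k^{(M)}|\le Ce^{-M}+C(4e)^M\exp(-cM^5)\le Ce^{-M}$$
for all $k\ge1$ and $y\in U$. The rule $Q_{s,N}$ is an average, so Theorems 6.1 and 7.1(ii) now give (1.6). For the last statement, take $N\sim\varepsilon^{-p}$, $s\sim\varepsilon^{-p/(2-p)}$ and $M\sim\log(1/\varepsilon)$. $\square$

**Remark 8.4 (Operation count).** Suppose that the QMC points, the load vectors, and the matrices of the terms in (1.3), of $\mathrm{DtN}_k$ and of the functional have been precomputed. None of these involves a wavenumber above $2k_*$. Assembling and solving all the systems by Gaussian elimination then takes
$$O\big(\varepsilon^{-p-p/(2-p)}\log^{C}(1/\varepsilon)\big)$$
arithmetic operations. The same solves serve all $k>k_*$ at once.

## 9 Conclusion

In a nontrapping Gevrey medium, the energy of a Helmholtz wave depends smoothly on the coefficients, uniformly in the wavenumber. QMC rules for its statistics therefore converge at high order, independently of the dimension and of $k$, for fluctuations of fixed size. For plane waves the energy is also a Gevrey function of $1/k$, up to a stretched-exponentially small remainder. This allows every high-frequency solve to be replaced by a few solves at moderate wavenumbers. The corresponding questions for obstacles and interfaces, where glancing rays occur, and for coefficients of finite smoothness are not settled here.

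## References

1. D. Bambusi, S. Graffi and T. Paul, Long time semiclassical approximation of quantum flows: a proof of the Ehrenfest time, *Asymptot. Anal.* 21 (1999).
2. A. Bouzouina and D. Robert, Uniform semiclassical estimates for the propagation of quantum observables, *Duke Math. J.* 111 (2002).
3. A. Chernov and T. Lê, Analytic and Gevrey class regularity for parametric elliptic eigenvalue problems and applications, *SIAM J. Numer. Anal.* 62 (2024).
4. J. Dick, F. Y. Kuo, Q. T. Le Gia, D. Nuyens and Ch. Schwab, Higher order QMC Petrov–Galerkin discretization for affine parametric operator equations with random field inputs, *SIAM J. Numer. Anal.* 52 (2014).
5. X. Feng, J. Lin and C. Lorton, An efficient numerical method for acoustic wave scattering in random media, *SIAM/ASA J. Uncertain. Quantif.* 3 (2015).
6. F. Filbet and F. Golse, On the approximation of the von Neumann equation in the semiclassical limit. Part II: numerical analysis, arXiv:2504.18177.
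7. J. Galkowski, E. A. Spence and J. Wunsch, Optimal constants in nontrapping resolvent estimates and applications in numerical analysis, *Pure Appl. Anal.* 2 (2020).
8. M. Ganesh, F. Y. Kuo and I. H. Sloan, Quasi-Monte Carlo finite element analysis for wave propagation in heterogeneous random media, *SIAM/ASA J. Uncertain. Quantif.* 9 (2021).
9. S. Graffi and T. Paul, Convergence of a quantum normal form and an exact quantization formula, arXiv:1102.0942.
10. I. G. Graham, F. Y. Kuo, D. Nuyens, I. H. Sloan and E. A. Spence, Quasi-Monte Carlo methods for uncertainty quantification of wave propagation and scattering problems modelled by the Helmholtz equation, arXiv:2502.12451.
11. I. G. Graham, O. R. Pembery and E. A. Spence, The Helmholtz equation in heterogeneous media: a priori bounds, well-posedness, and resonances, *J. Differential Equations* 266 (2019).
12. R. Hiptmair, Ch. Schwab and E. A. Spence, Frequency-explicit shape holomorphy in uncertainty quantification for acoustic scattering, *SIAM/ASA J. Uncertain. Quantif.* 13 (2025).
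13. F. Y. Kuo and D. Nuyens, Application of quasi-Monte Carlo methods to elliptic PDEs with random diffusion coefficients: a survey of analysis and implementation, *Found. Comput. Math.* 16 (2016).
14. F. Y. Kuo, Ch. Schwab and I. H. Sloan, Quasi-Monte Carlo finite element methods for a class of elliptic partial differential equations with random coefficients, *SIAM J. Numer. Anal.* 50 (2012).
15. R. Lascar and I. Moyano, Gevrey WKB method for PDO's of real principal type, arXiv:2310.00979.
16. G. Malenová, M. Motamed, O. Runborg and R. Tempone, A sparse stochastic collocation technique for high-frequency wave propagation with uncertainty, *SIAM/ASA J. Uncertain. Quantif.* 4 (2016).
17. G. Malenová, M. Motamed and O. Runborg, Stochastic regularity of a quadratic observable of high-frequency waves, *Res. Math. Sci.* 4 (2017).
18. G. Malenová and O. Runborg, Stochastic regularity of general quadratic observables of high frequency waves, arXiv:1908.07472.
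19. J. M. Melenk and S. Sauter, Convergence analysis for finite element discretizations of the Helmholtz equation with Dirichlet-to-Neumann boundary conditions, *Math. Comp.* 79 (2010).
20. L. Rodino, *Linear Partial Differential Operators in Gevrey Spaces*, World Scientific, 1993.
21. E. A. Spence and J. Wunsch, Wavenumber-explicit parametric holomorphy of Helmholtz solutions in the context of uncertainty quantification, *SIAM/ASA J. Uncertain. Quantif.* 11 (2023).
22. Z. Wu, I. G. Graham, D. Ma and Z. Zhang, A Filon–Clenshaw–Curtis–Smolyak rule for multi-dimensional oscillatory integrals with application to a UQ problem for the Helmholtz equation, arXiv:2208.10078.
23. M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.
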